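\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ksep}{K^{\mathrm s}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\ct}{c^{\mathrm t}}
\newcommand{\ca}{c^{\mathrm a}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\length}{length}

\title{A short proof of Edixhoven's classification of the prime-to-$p$ parts
of component groups of N\'eron models.}
\author{Claude}
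\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction.}
The purpose of this note is to give a short proof of a theorem of Edixhoven on
N\'eron models. Throughout, $K$ is the fraction field of a strictly henselian
discrete valuation ring $D$ with uniformizer $\pi$ and residue characteristic
$p\geq0$. The ring $D$ need not be complete, nor its residue field perfect. The
special fibre of the N\'eron model of an abelian variety $A$ over $K$ has a
finite group of components $\Phi$. We write $\Phi_l$ for its $l$-part and put
$\Phi_{(p)}:=\bigoplus_{l\neq p}\Phi_l$. The identity component of the
geometric special fibre is built from a torus, an abelian variety and a
unipotent group, whose dimensions $t$, $a$ and $u$ are called the toric,
abelian and unipotent ranks of~$A$.

Lenstra and Oort \cite{LO} bounded the order of $\Phi_{(p)}$ when $t=a=0$.
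Lorenzini \cite{Lor} defined a filtration on $\Phi_{(p)}$ and bounded its
successive quotients. Edixhoven sharpened these bounds \cite[Thm.~3.3]{Edi} and
went on to determine exactly which groups $\Phi_{(p)}$ occur for given $t$, $a$
and $u$ \cite[Thm.~6.1]{Edi}. This classification is Thm.~\ref{main} below. His
proof, the only one known to us, cuts the Tate module into pieces on which a
generator $\sigma$ of tame inertia has finite order. Much of the work lies in
putting the pieces together again: the bound requires a study of extensions of
finite abelian groups in terms of partitions, and the extremal examples require
an explicit gluing of three lattices.

We do not reduce to the case of finite order. For the bound, we observe that a
polynomial $g(\sigma)$ acts on $\Phi_l$ as the integer $g(1)$. Taking for $g$
the square of a product of cyclotomic polynomials bounds the order of each
group $l^{2n}\Phi_l$, up to the contribution of the torus, by a single
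determinant, and a weighted sum over $n$ gives the result. For the examples, we
observe that if the rational Tate module is $\Q_l[x]/(g)$, then $\Z_l[x]/(g)$
is a Galois stable lattice in it with cyclic coinvariants, whether or not $g$
has repeated factors.

Several ingredients are borrowed. Bounding the order of $\Phi_{(p)}$ through
the eigenvalues of inertia goes back to \cite{LO}, and the determinant
computation that we use occurs, for $\sigma$ of finite order, in the proof of
\cite[Lemma~4.5]{Edi}. The use of twisted Tate curves and of twisted abelian
varieties with cyclotomic multiplication, and the idea of moving in their
isogeny class by choosing a lattice, come from \cite[\S5]{Edi}, where the
modules $\Z[x]/(g)$ appear for squarefree~$g$. Rybakov \cite{Ryb} chooses
lattices in $\Q_l[x]/(g)$, again for squarefree $g$, to prescribe the group of
points of an abelian variety over a finite field. No result of these four
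papers is used in our proofs.

In \S\ref{s2} we recall how $\Phi_l$ is read off from the Tate module. The bound
is proved in \S\ref{s3}, using one lemma of linear algebra and its corollary,
which are in \S\ref{s4}. The examples are constructed in \S\ref{s5} and the
classification is deduced in \S\ref{s6}. In \S\ref{s7} we show that the same
lemma also gives Edixhoven's bounds for Lorenzini's filtration.

\section{The group of components as a cokernel.}\label{s2}
Let $I:=\Gal(\Ksep/K)$ and let $P\subset I$ be the wild inertia group, a
pro-$p$ group (trivial if $p=0$). We fix once and for all an element $\sigma$
of $I$ whose image generates $I/P\cong\prod_{q\neq p}\Z_q$ topologically. Let
$A$ be an abelian variety over $K$ and $l\neq p$ a prime. Let $U=U_l(A)$ be the
$l$-adic Tate module of $A$, and $U'$ that of the dual abelian variety. As $K$
contains all roots of unity of $l$-power order, the Weil pairing identifies the
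$I$-module $U'$ with the $\Z_l$-dual of~$U$. We need the following standard
facts from \cite{SGA}.

\begin{theorem}[Grothendieck]\label{groth}
\leavevmode
\begin{enumerate}
\item $\Phi_l\cong(U\otimes\Q/\Z)^I/(U^I\otimes\Q/\Z)$
{\rm\cite[Prop.~11.2]{SGA}}.
\item The fixed part $U^I$ has rank $t+2a$. Its submodule
$U^I\cap({U'}^I)^\perp$ is the Tate module of the toric part, and so has rank
$t$ {\rm\cite[\S2, Thm.~2.4]{SGA}}.
\item There is an integer $N\geq1$ with $(\sigma^N-1)^2=0$ on $U$. If $u=0$,
then $I$ acts unipotently on $U$ {\rm\cite[Prop.~3.5, Thm.~3.6]{SGA}}.
\item The characteristic polynomial $\chi$ of $\sigma$ on $U$ lies in $\Z[x]$
and does not depend on $l$ {\rm\cite[Thm.~4.3]{SGA}}.
\end{enumerate}
\end{theorem}

The group $P$ acts on $U$ through a finite group of order prime to $l$.
Averaging over that group gives a decomposition of $I$-modules $U=M\oplus M'$
with $M:=U^P$, and shows that $(U\otimes\Q/\Z)^P=M\otimes\Q/\Z$. Put
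$\tau:=\sigma-1$ and
\[
F:=M\cap\tau(M\otimes\Q),\qquad W:=F\cap\ker\tau,\qquad L:=F/W.
\]
These are free $\Z_l$-modules. Apply the snake lemma to $\tau$ acting on the
sequence $0\to M\to M\otimes\Q\to M\otimes\Q/\Z\to0$. By part~1 of
Thm.~\ref{groth} we get
\begin{equation}\label{coker}
\Phi_l\cong\tors(M/\tau M)=F/\tau M.
\end{equation}

\begin{lemma}\label{reduce}
\leavevmode
\begin{enumerate}
\item The image $\Psi$ of $W$ in $\Phi_l$ can be generated by $t$ elements, and
$\Phi_l/\Psi$ is a quotient of $L/\tau L$.
\item The characteristic polynomial $\chi_L$ of $\sigma$ on $L$ does not vanish
at $1$, and $(x-1)^{2t+2a}\chi_L$ divides $\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
A linear form on $U$ is $I$-invariant if and only if it vanishes on
$\tau M\oplus M'$. Hence $({U'}^I)^\perp=F\oplus M'$. Since
$U^I=M\cap\ker\tau$, we find that $W=U^I\cap({U'}^I)^\perp$, which has
rank~$t$. As $\tau F\subset\tau M$, part~1 follows from (\ref{coker}).

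The action of $\sigma$ is trivial on $W$, and also on $M/F$, whose rank is that
of $M\cap\ker\tau$, namely $t+2a$. This gives the divisibility. Suppose that
$y\in F$ and $\tau y\in W$. Writing $y=\tau z$ with $z\in M\otimes\Q$, we have
$\tau^3z=0$. The Jordan blocks of $\sigma$ have size at most $2$ by part~3 of
Thm.~\ref{groth}, so $\tau^2z=0$, that is, $y\in W$. Thus $\tau$ is injective
on~$L$.
\end{proof}

\section{The bound on $\Phi_{(p)}$.}\label{s3}
Let $\varphi$ be Euler's function. For $j\geq1$ let $f_{l,j}$ be the $l^j$-th
cyclotomic polynomial. It is irreducible over $\Q_l$, of degree $\varphi(l^j)$,
and $f_{l,j}(1)=l$.

\begin{definition}\label{defdelta}
For a prime $l$ and an integer $m\geq0$ put
\[
w_l(m):=\frac{l^{\lfloor m/2\rfloor}+l^{\lceil m/2\rceil}}{2}-1.
\]
For a finite group $H\cong\bigoplus_i\Z/l^{m_i}\Z$, for $k\geq1$ and for
$e\in\{1,2\}$ put
\begin{gather*}
r_k(H):=\dim_{\F_l}(l^{k-1}H/l^kH)=|\{i\mid m_i\geq k\}|,\\
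\delta_{l,e}(H):=\sum_{k\geq1}r_k(H)\,\varphi(l^{\lceil k/e\rceil}).
\end{gather*}
\end{definition}

Since $\varphi(l)+\cdots+\varphi(l^n)=l^n-1$, we have
\begin{equation}\label{deltas}
\delta_{l,1}(H)=\sum_i(l^{m_i}-1),\qquad \delta_{l,2}(H)=2\sum_iw_l(m_i);
\end{equation}
for the second formula, sum separately over even and odd $k$. The invariant
$\delta_{l,1}$ is the $\delta_l$ of \cite{Edi}, and is needed only in
\S\ref{s7}.

\begin{theorem}\label{bound}
Let $A$ be an abelian variety over $K$ with ranks $t$, $a$ and $u$. For each
prime $l\neq p$ write $\Phi_l\cong\bigoplus_{i\geq1}\Z/l^{m_{l,i}}\Z$ with
$m_{l,1}\geq m_{l,2}\geq\cdots$. Then
\[
\sum_{l\neq p}\sum_{i>t}w_l(m_{l,i})\leq u.
\]
\end{theorem}
\begin{proof}
Fix $l\neq p$. In the notation of Lemma~\ref{reduce}, let $H:=\Phi_l/\Psi$ and
let $c_{l,j}$ be the multiplicity of $f_{l,j}$ in $\chi_L$. The kernel of the
surjection $l^{k-1}\Phi_l/l^k\Phi_l\to l^{k-1}H/l^kH$ is the image of
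$\Psi\cap l^{k-1}\Phi_l$, so it has dimension at most $t$. Therefore
\[
r_k(H)\geq\max\bigl(0,r_k(\Phi_l)-t\bigr)
=r_k\Bigl(\bigoplus_{i>t}\Z/l^{m_{l,i}}\Z\Bigr).
\]
By (\ref{deltas}), and by Cor.~\ref{sum} below applied to $L$ with $e=2$,
\[
2\sum_{i>t}w_l(m_{l,i})\leq\delta_{l,2}(H)
\leq\sum_{j\geq1}c_{l,j}\,\varphi(l^j).
\]
Now let $l$ vary. The polynomial $\chi$ does not depend on $l$ and has degree
$2(t+a+u)$. It is divisible by $(x-1)^{2t+2a}$ and by every
$f_{l,j}^{c_{l,j}}$, and these polynomials are pairwise coprime. Hence
$\sum_{l,j}c_{l,j}\,\varphi(l^j)\leq2u$.
\end{proof}

\section{Some linear algebra.}\label{s4}
In this section $L$ is any free $\Z_l$-module of finite rank, $e\in\{1,2\}$,
and $\sigma$ is an automorphism of $L$ which does not have the eigenvalue $1$
and satisfies $(\sigma^N-1)^e=0$ for some $N\geq1$. We let $c_j$ be the
multiplicity of $f_{l,j}$ in the characteristic polynomial of $\sigma$, and $H$
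a quotient of the finite group $L/(\sigma-1)L$.

\begin{lemma}\label{key}
For every set $S$ of $n\geq0$ positive integers we have
\[
\length(l^{en}H)\leq\sum_{j\notin S}c_j.
\]
\end{lemma}
\begin{proof}
Let $g:=\prod_{j\in S}f_{l,j}^e$ and $L':=g(\sigma)L$. On $H$ the operator
$g(\sigma)$ is multiplication by $g(1)=l^{en}$. So $L\to H$ induces a
surjection $L'/(\sigma-1)L'\to l^{en}H$. The length of its source is the
$l$-adic valuation of $\det(1-\sigma\,|\,L')$, which we now compute.

The Jordan blocks of $\sigma$ have size at most $e$. Hence $g(\sigma)$ is zero
on the generalized eigenspaces belonging to the roots of $g$, and it is
invertible on the others. The characteristic polynomial on $L'$ is therefore
obtained from that on $L$ by deleting all factors $f_{l,j}$ with $j\in S$. Each
remaining factor $f_{l,j}$ contributes $f_{l,j}(1)=l$ to the determinant. Any
other eigenvalue is a root of unity $\zeta$ whose order is not a power of $l$,
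and then $1-\zeta$ is an $l$-adic unit. So the valuation is
$\sum_{j\notin S}c_j$.
\end{proof}

\begin{corollary}\label{sum}
We have $\delta_{l,e}(H)\leq\sum_{j\geq1}c_j\,\varphi(l^j)$. The same holds with
$(c_j)$ replaced by $(c_{\rho(j)})$, for any permutation $\rho$ of the positive
integers.
\end{corollary}
\begin{proof}
The sequence $\varphi(l^j)$ is positive and increasing, so we can write
$\varphi(l^j)=\varepsilon_0+\cdots+\varepsilon_{j-1}$ for all $j\geq1$, with
$\varepsilon_n>0$. Note that $n<\lceil k/e\rceil$ if and only if $k>en$, and
that $\sum_{k>en}r_k(H)=\length(l^{en}H)$. Lemma~\ref{key} with
$S=\{1,\ldots,n\}$ now gives
\[
\delta_{l,e}(H)=\sum_{n\geq0}\varepsilon_n\length(l^{en}H)
\leq\sum_{n\geq0}\varepsilon_n\sum_{j>n}c_j=\sum_{j\geq1}c_j\,\varphi(l^j).
\]
For the second assertion take $S=\{\rho(1),\ldots,\rho(n)\}$ instead.
\end{proof}

\section{Examples.}\label{s5}
All abelian varieties in this section are constructed directly over the given
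field $K$. We fix a prime $l\neq p$.

\begin{definition}
Let $g\in\Z[x]$ be monic. An abelian variety $A$ over $K$ is \emph{of type $g$}
if, for every prime $q\neq p$, the group $P$ acts trivially on $U_q(A)$ and
there is an isomorphism $U_q(A)\otimes\Q\cong\Q_q[x]/(g)$ under which $\sigma$
becomes multiplication by~$x$.
\end{definition}

\begin{lemma}\label{cyclic}
Let $g$ be a product of $m$ of the polynomials $f_{l,1},f_{l,2},\ldots$, with
repetitions allowed. Every abelian variety $A$ of type $g$ is isogenous to one
with $t=a=0$, $u=\frac12\deg g$ and $\Phi_{(p)}\cong\Z/l^m\Z$.
\end{lemma}
\begin{proof}
Let $\Lambda\subset U_l(A)\otimes\Q$ be the lattice $\Z_l[x]/(g)$, scaled by a
power of $l$ so that it contains $U_l(A)$. Since $g(0)=1$ we have
$\sigma\Lambda=\Lambda$. The stabilizer of $\Lambda$ in $I$ is closed and
contains $P$ and $\sigma$, so it is $I$. Thus $\Lambda/U_l(A)$ is a finite
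Galois stable subgroup of $A(\Ksep)$, and the quotient of $A$ by it has
$l$-adic Tate module $\Lambda$. For this quotient, (\ref{coker}) gives
\[
\Phi_l\cong\Z_l[x]/(g,x-1)=\Z/l^m\Z.
\]
For a prime $q\neq l,p$ the determinant $g(1)=l^m$ of $1-\sigma$ is a unit in
$\Z_q$, so $\Phi_q=0$. Finally $\Lambda^I=0$, so $t+2a=0$ and
$u=\dim A=\frac12\deg g$.
\end{proof}

Varieties of a given type will be obtained by twisting. Let $\alpha$ be a
$K$-automorphism of an abelian variety $B$, with $\alpha^n=1$ for some $n$
invertible in $D$. Let $I\to\mathrm{Aut}_K(B)$ be the continuous homomorphism
that kills $P$ and sends $\sigma$ to $\alpha$. By Galois descent it defines an
abelian variety over $K$, the \emph{twist of $B$ by $\alpha$}. Its Tate modules
are those of $B$, with the same action of $P$ and with $\sigma$ acting as
$\alpha\sigma$.

\begin{example}\label{elliptic}
We need three kinds of elliptic curves. Recall that the N\'eron model of an
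elliptic curve is the smooth locus of its minimal regular model; for this and
for multiplicative reduction see \cite[\S10.2]{Liu}.

Lifting a smooth Weierstrass cubic from the residue field gives a curve $E_0$
with $a=1$ and $\Phi=0$.

For $n\geq1$, the curve $E_n\colon Y^2+XY=X^3+\pi^n$ has split multiplicative
reduction and discriminant $-\pi^n(1+432\pi^n)$. So it has $t=1$ and
$\Phi\cong\Z/n\Z$.

The curve $E_*\colon Y^2+\pi XY=X^3+\pi$ has discriminant $-\pi^2(\pi^5+432)$.
This is not zero, because the valuation of $432=2^43^3$ cannot be $5$. The
special fibre of this Weierstrass model is the cuspidal cubic, and the model is
regular at the cusp since its equation does not lie in $(X,Y,\pi)^2$. So it is
the minimal regular model, and $E_*$ has $u=1$ and $\Phi=0$.
\end{example}

\begin{example}\label{square}
\emph{For every $j\geq1$ there is an abelian variety of type $f_{l,j}^2$.}
By Thm.~\ref{groth}, the group $I$ acts unipotently on $U_q(E_1)$, with
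invariants of rank $1$. Hence $P$, whose image is finite, acts trivially, and
$\sigma$ acts as a unipotent Jordan block of size $2$. Twist
$E_1^{\varphi(l^j)}$ by the automorphism given by the companion matrix of
$f_{l,j}$. Then $\sigma$ acts as the tensor product of the Jordan block and the
companion matrix. It therefore has exactly one Jordan block, of size $2$, for
each root of $f_{l,j}$. So its minimal and characteristic polynomials both
equal $f_{l,j}^2$, as required.
\end{example}

\begin{example}\label{simple}
\emph{If $l^j>2$, there is an abelian variety of type $f_{l,j}$.}
For $n\geq1$ invertible in $D$, put $h:=\lceil n/2\rceil$ and let $C_n$ be the
double cover of the projective line with the two charts
\[
Y^2-Y=X^n,\qquad Y_1^2-X_1^hY_1=X_1^{2h-n}\qquad(X_1=1/X,\ Y_1=Y/X^h).
\]
By the Jacobian criterion it is smooth over $D$. Its genus is $h-1$. So $I$
acts trivially on the Tate modules $U_q$ of its Jacobian $J$ over $K$.

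Take $n=l^j$. Let $\alpha$ be the automorphism $(X,Y)\mapsto(\zeta X,Y)$, where
$\zeta\in D$ is a root of unity of order $n$, and let $B\subset J$ be the image
of $\alpha^{n/l}-1$. Then $f_{l,j}(\alpha)=0$ on $B$. The quotient of $C_n$ by
$\alpha^{n/l}$ is $C_{n/l}$, so $\dim B$ is the difference of the genera of
these two curves. As $n>2$, the integers $n$ and $n/l$ have the same parity,
whence $2\dim B=n-n/l=\deg f_{l,j}$. The characteristic polynomial of the
endomorphism $\alpha$ of $B$ has rational coefficients, so it must be
$f_{l,j}$. Since this polynomial is separable, the twist of $B$ by $\alpha$ is
of type $f_{l,j}$.
\end{example}

\begin{example}\label{block}
\emph{If $l^m>2$, there is an abelian variety with $t=a=0$, $u=w_l(m)$ and
$\Phi_{(p)}\cong\Z/l^m\Z$.} Write $m=2r+s$ with $s\in\{0,1\}$, and put
\[
g:=f_{l,1}^2\cdots f_{l,r}^2\,f_{l,r+1}^s,\qquad\text{so that}\quad
\deg g=l^r+l^{r+s}-2=2w_l(m).
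\]
Take the product of the varieties of Example~\ref{square} for $j=1,\ldots,r$
and, if $s=1$, of the variety of Example~\ref{simple} for $j=r+1$ (in that case
$l^{r+1}>2$). By the Chinese remainder theorem this product is of type $g$. Now
apply Lemma~\ref{cyclic}.
\end{example}

\begin{example}\label{two}
\emph{If $p\neq2$, each of the groups $\Z/2\Z$ and $(\Z/2\Z)^2$ is the
$\Phi_{(p)}$ of an elliptic curve with $u=1$.} For the first group, apply
Lemma~\ref{cyclic} to the variety of type $f_{2,2}=x^2+1$ from
Example~\ref{simple}. For the second, twist $E_0$ by $-1$. Then $P$ acts
trivially and $\sigma-1$ acts as $-2$, so $t+2a=0$ and (\ref{coker}) gives
$\Phi_{(p)}\cong(\Z/2\Z)^2$.
\end{example}

\section{The classification.}\label{s6}
We can now prove Edixhoven's theorem.

\begin{theorem}\label{main}
Let $t$, $a$, $u$ be non-negative integers, and let $G$ be a finite abelian
group whose order is invertible in $D$. Write
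\[
G\cong\bigoplus_{l\neq p}\bigoplus_{i\geq1}\Z/l^{m_{l,i}}\Z,\qquad
m_{l,1}\geq m_{l,2}\geq\cdots\geq0.
\]
The following conditions are equivalent.
\begin{enumerate}
\item Some abelian variety over $K$ of dimension $t+a+u$, with toric, abelian
and unipotent ranks $t$, $a$ and $u$, has $\Phi_{(p)}\cong G$.
\item $\displaystyle u\geq\sum_{l\neq p}\sum_{i>t}
\left(\frac{l^{\lfloor m_{l,i}/2\rfloor}+l^{\lceil m_{l,i}/2\rceil}}{2}-1
\right)$.
\end{enumerate}
\end{theorem}
\begin{proof}
That 1 implies 2 is Thm.~\ref{bound}. Assume 2, and call its right hand side
$w$. N\'eron models commute with products, so in a product the ranks add up and
the group of components is the direct sum of those of the factors.

Consider the summands $\Z/l^{m_{l,i}}\Z$ with $i>t$. Realize each one of order
greater than $2$ by Example~\ref{block}, in dimension $w_l(m_{l,i})$. Each
summand of order $2$ contributes $w_2(1)=\frac12$ to $w$. Group these in pairs,
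with at most one left over, and realize each pair and the possible leftover by
an elliptic curve from Example~\ref{two}. The product $B$ of all these
varieties has toric and abelian rank $0$ and dimension $\lceil w\rceil$, and
$\lceil w\rceil\leq u$ because $u$ is an integer. With
$n_i:=\prod_{l\neq p}l^{m_{l,i}}$ and the curves of Example~\ref{elliptic}, the
abelian variety
\[
E_{n_1}\times\cdots\times E_{n_t}\times E_0^{\,a}\times B\times
E_*^{\,u-\lceil w\rceil}
\]
satisfies 1.
\end{proof}

\section{Further remarks.}\label{s7}
The classification used Cor.~\ref{sum} only for $e=2$. The case $e=1$ gives the
other main result of \cite{Edi}, the bounds for Lorenzini's filtration.

We return to the notation of \S\ref{s2}. Let $\Kt\subset\Ksep$ be the smallest
extension of $K$ over which $A$ is semi-stable, and let $\Wt\subset\Vt\subset U$
be the toric and the fixed part over $\Kt$. We recall from
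\cite[\S4, \S9.2, Thm.~10.4]{SGA} that $I$ acts on $\Vt$ and on $U/\Wt$ through
finite groups, and that monodromy gives an isomorphism of $I$-modules
$(U/\Vt)\otimes\Q\cong\Wt\otimes\Q$. The toric and fixed parts over an
intermediate field $K'$ are the invariants of $\Gal(\Kt/K')$ in $\Wt$ and
$\Vt$. Lorenzini's subgroups $\Phi_l^i$ are the images under (\ref{coker}) of
the saturated submodules
\[
F^0:=F\ \supset\ F^1:=F\cap\Vt\ \supset\ F^2:=\Wt^P\ \supset\ F^3:=W.
\]

The modules $\Wt^P$ and $\Vt^P/\Wt^P$ are the Tate modules of the toric and
abelian parts of the reduction of $A$ over the largest tame subextension of
$\Kt$. Let $\ct_j$ and $\ca_j$ be the multiplicities of $f_{l,j}$ in the
characteristic polynomials of $\sigma$ on them. Let $t_l$ and $a_l$ be the
toric and abelian ranks of $A$ over the largest subextension of $\Kt$ of
$l$-power degree. Taking invariants over that field retains exactly the
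eigenvalues of $\sigma$ of $l$-power order, so
\[
t_l-t=\sum_{j\geq1}\ct_j\,\varphi(l^j),\qquad
2(a_l-a)=\sum_{j\geq1}\ca_j\,\varphi(l^j).
\]
For a finitely supported sequence $c=(c_j)_{j\geq1}$ of non-negative integers,
put $\Delta(c):=\sum_{i\geq1}(l^{p_i}-1)$, where $p_i:=|\{j\mid c_j\geq i\}|$.

\begin{theorem}[{\cite[Thm.~3.3]{Edi}}]\label{filtration}
The group $\Phi_l^3$ is a quotient of $\Z_l^t$, and
\begin{align*}
\delta_{l,1}(\Phi_l^0/\Phi_l^1),\ \delta_{l,1}(\Phi_l^2/\Phi_l^3)
&\leq\Delta(\ct)\leq t_l-t,\\
\delta_{l,1}(\Phi_l^1/\Phi_l^2)&\leq\Delta(\ca)\leq2(a_l-a),\\
\delta_{l,1}(\Phi_l^0/\Phi_l^2),\ \delta_{l,1}(\Phi_l^1/\Phi_l^3)
&\leq\Delta(\ct+\ca)\leq(t_l-t)+2(a_l-a).
\end{align*}
\end{theorem}
\begin{proof}
The first assertion is in Lemma~\ref{reduce}. If $c'$ is the decreasing
rearrangement of $c$, then
\begin{equation}\label{rearr}
\Delta(c)=\sum_i\sum_{j=1}^{p_i}\varphi(l^j)=\sum_jc'_j\,\varphi(l^j)
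\leq\sum_jc_j\,\varphi(l^j),
\end{equation}
which gives the inequalities on the right.

Each of the five groups $\Phi_l^i/\Phi_l^k$ on the left is a quotient of the
cokernel of $\sigma-1$ on the lattice $F^i/F^k$. This lattice is a subquotient
of $L$, so $\sigma$ does not have the eigenvalue $1$ on it. It is also a
subquotient of $\Vt$ or of $U/\Wt$, so $\sigma$ has finite order on it. Since
$\sigma$ acts trivially on $M/F^0$ and on $F^3$, the multiplicities of
$f_{l,j}$ on $F^0/F^1$, $F^1/F^2$ and $F^2/F^3$ are the same as on $M/\Vt^P$,
$\Vt^P/\Wt^P$ and $\Wt^P$, namely $\ct_j$, $\ca_j$ and $\ct_j$. Now apply
Cor.~\ref{sum} with $e=1$ and with the multiplicities arranged in decreasing
order, and use the equalities in (\ref{rearr}).
\end{proof}

\begin{remark}
In the preprint version of \cite{Edi}, the proof of these bounds passes through
Lemma~4.3 there, which states that $\delta_{l,1}$ is increasing for the
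lexicographic order on the partitions of a given integer. That statement
requires the dominance order instead: for $l=2$, the partitions
$(3,1,1,1,1,1,1,1)$ and $(2,2,2,2,2)$ give $14$ and $15$. The arguments above
use no such monotonicity, and they confirm Theorems~3.3 and~6.1 of \cite{Edi}
as stated.
\end{remark}

\end{document}
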